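\documentclass[10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LH}{\mathcal{LH}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Db}{\mathbf{D}^{b}}
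\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Eab}{\cE^{\mathsf{ab}}}
\newcommand{\tE}{\widetilde{\cE}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\smod}{mod}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{The abelian hull and the hearts of a one-sided exact category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10, 18E20, 18G80}

\begin{abstract}
An additive regular category is derived equivalent to an abelian category, its left heart. A general exact or one-sided exact category admits no such equivalence, and its Gabriel--Quillen embedding can fail to be full or faithful on unbounded derived categories.

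We show that every deflation-exact category $\cE$ nonetheless embeds into an abelian category by an exact functor which is fully faithful on the bounded, half-bounded and unbounded derived categories. The universal exact functor from $\cE$ to an abelian category has this property. In particular, this holds for every exact category.

We then determine when equivalences occur. The exact functors from $\cE$ to abelian categories which lift to bounded derived equivalences correspond to the t-structures on $\Db(\cE)$ whose heart contains $\cE$. Such a functor lifts to an unbounded derived equivalence if and only if it has finite amplitude, and there are one-sided versions of this criterion for the half-bounded derived categories.
\end{abstract}

\maketitle

\section{Introduction}

Homological questions about a non-abelian category are often answered by embedding it into an abelian one. For a quasi-abelian category $\cE$, Schneiders \cite{Sch} constructed an embedding into an abelian category $\LH(\cE)$, the left heart, which does not change the derived category. Henrard, Kvamme, van Roosmalen and Wegner extended this to additive regular categories, such as the category of LB-spaces. These carry a natural deflation-exact structure. The main theorem of their paper \cite[Theorem~1.3]{HKRW} states that an additive regular category $\cE$ is closed under subobjects in $\LH(\cE)$, that every object of $\LH(\cE)$ is a quotient of an object of $\cE$, and that $\D^*(\cE)\to\D^*(\LH(\cE))$ is an equivalence for $*\in\{\varnothing,-,b\}$. The last two statements hold for each strongly deflation-exact category with kernels \cite[Theorem~3.12]{HKRW}.

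Without kernels, less is known. Rump \cite{Ru20,Ru21} showed that a weaker notion, that of an Ext-kernel, decides whether the natural substitute for the left heart is abelian. For exact categories, Lawson, Letz and Sauter \cite{LLS} recently gave necessary and sufficient conditions for the left t-structure to exist. For an arbitrary exact category, one has the Gabriel--Quillen embedding. It is fully faithful on bounded above derived categories \cite[Theorem~12.1]{Kel}, but not on unbounded ones. Indeed, for $R=k[x]/(x^2)$, the functor $\D(\proj R)\to\D(\Mod R)$ sends the nonzero object $\cdots\xrightarrow{x}R\xrightarrow{x}R\xrightarrow{x}\cdots$ to zero, and Positselski and Schn\"urer \cite{PS} proved that $\D(\smod R)\to\D(\Mod R)$ is not full. This suggests two questions.

\begin{question}\label{question}
Let $\cE$ be any exact or deflation-exact category.
\begin{enumerate}
\item Is there an exact functor from $\cE$ to an abelian category which is fully faithful on unbounded derived categories?
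\item Which exact functors from $\cE$ to abelian categories lift to derived equivalences?
\end{enumerate}
\end{question}

Our main result answers the first question affirmatively. Among the exact functors from $\cE$ to abelian categories there is a 2-universal one, $\cE\to\Eab$. We call $\Eab$ the \emph{abelian hull} of $\cE$. As in \cite{HKRW}, deflation-exact categories are assumed to be essentially small.

\begin{theorem}\label{intro:A}
For every deflation-exact category $\cE$ and every $*\in\{\varnothing,+,-,b\}$, the functor $\D^*(\cE)\to\D^*(\Eab)$ is fully faithful.
\end{theorem}

We assume neither kernels of any kind, nor idempotent completeness, nor the obscure axiom, nor finiteness of any homological dimension. To our knowledge, the unbounded statement is new for exact categories as well, even if one asks only for some abelian target. In this generality, one cannot ask for an equivalence, or for $\cE$ to generate the target, or for the target to be a Grothendieck category (see Section~\ref{section:Examples}).

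We turn to the second question. Let $F\colon\cE\to\cA$ be an exact functor to an abelian category. We say that $F$ has \emph{finite left amplitude} if there is an $n$ such that each object of $\cA$ is isomorphic in $\Db(\cA)$ to a bounded complex which is concentrated in degrees $\geq-n$ and whose terms are direct summands of objects of $F(\cE)$. Using degrees $\leq n$ instead defines \emph{finite right amplitude}. Two functors $F\colon\cE\to\cA$ and $F'\colon\cE\to\cA'$ are \emph{equivalent} if $F'\cong GF$ for some equivalence $G\colon\cA\to\cA'$.

\begin{theorem}\label{intro:B}
Let $\cE$ be a deflation-exact category. Taking hearts gives a bijection from the t-structures on $\Db(\cE)$ whose heart contains $\cE$ to the equivalence classes of exact functors $F\colon\cE\to\cA$ such that $\cA$ is abelian and $\Db(F)$ is an equivalence. For every such $F$,
\begin{enumerate}
\item $\D^+(F)$ is an equivalence if and only if $F$ has finite left amplitude,
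\item $\D^-(F)$ is an equivalence if and only if $F$ has finite right amplitude,
\item $\D(F)$ is an equivalence if and only if $F$ has finite left and finite right amplitude.
\end{enumerate}
\end{theorem}

Here, $\cE$ need not generate or cogenerate $\cA$. We do not characterize the functors for which $\D(F)$ is an equivalence while $\Db(F)$ is not; these exist by Example~\ref{example:Independent}.

For generating embeddings, we obtain the precise range of validity of the derived equivalences in \cite[Theorem~1.3]{HKRW}. Following \cite{LLS,Ru21}, a complex $X'\xrightarrow{f}X\xrightarrow{g}X''$ is \emph{left Ext-acyclic at $X$} if, for each $t\colon T\to X$ with $gt=0$, there is a deflation $p\colon T'\defl T$ such that $tp$ factors through $f$.

\begin{theorem}\label{intro:C}
Let $\cE$ be an idempotent complete strongly deflation-exact category. The following are equivalent.
\begin{enumerate}
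\item There is an exact functor $F\colon\cE\to\cA$ to an abelian category such that each object of $\cA$ is a quotient of an object of $F(\cE)$, and $\D^*(F)$ is an equivalence for $*\in\{\varnothing,b\}$.
\item The same holds for all $*\in\{\varnothing,+,-,b\}$.
\item There is an $n\geq0$ such that each morphism $X\to Y$ in $\cE$ extends to a complex
\[0\to X_n\to\cdots\to X_0\to X\to Y\]
which is left Ext-acyclic at $X$ and at every $X_i$.
\end{enumerate}
In this case, $F$ is unique up to equivalence.
\end{theorem}

Additive regular categories, and more generally all strongly deflation-exact categories with kernels, satisfy (3) with $n=0$. The implication (3)$\Rightarrow$(1) is in essence a combination of \cite{Ru21} and \cite{HR20} (see also \cite{LLS}). The new point in Theorem~\ref{intro:C} is that the uniform bound is necessary.

The proof of Theorem~\ref{intro:A} rests on an unbounded version of Keller's criterion \cite[Theorem~12.1]{Kel}. The usual proof of that criterion is a descending induction, which has no starting point for an unbounded complex. In Section~\ref{section:Uniform}, we endow any ambient abelian category with a smaller conflation structure, for which all steps of this induction can be made independently of each other. In Section~\ref{section:Hull}, we pass to the left heart of this structure. Theorems~\ref{intro:B} and~\ref{intro:C} are proved in Section~\ref{section:Equivalences}.

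\section{Preliminaries}

We fix terminology and recall the results of \cite{HKRW,HR19,HR20} that we need. All functors are additive. The abelian categories which serve as targets of functors need not be small. The symbol $*$ ranges over $\{\varnothing,+,-,b\}$.

\subsection{One-sided exact categories}
Consider an additive category $\cE$ with a class of kernel-cokernel pairs $X\infl Y\defl Z$ which is closed under isomorphisms. These pairs are called \emph{conflations}, and their cokernel parts are called \emph{deflations}. One says that $\cE$ is \emph{deflation-exact} if
\begin{itemize}
\item[\textbf{R0}] each morphism $X\to0$ is a deflation,
\item[\textbf{R1}] deflations are closed under composition,
\item[\textbf{R2}] pullbacks of deflations exist and are deflations.
\end{itemize}
It is \emph{strongly deflation-exact} if, moreover, a morphism $p$ with a kernel is a deflation whenever some composition $pi$ is a deflation. Axiom \textbf{R3}$^+$ is the same condition without the assumption that $p$ has a kernel. For idempotent complete categories the two conditions agree (see \cite[\S2.2]{HKRW}). We call $\cE$ \emph{saturated} if it is idempotent complete and satisfies \textbf{R3}$^+$. Idempotent complete exact categories are saturated, and so are strongly deflation-exact categories with kernels.

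A functor is \emph{exact} if it preserves conflations. An exact functor to an abelian category preserves pullbacks of deflations, since a morphism of short exact sequences which is invertible on the kernels yields a pullback square.

If $p\colon Y\defl Z$ is a deflation and $g\colon T\to Z$ is any morphism, then $(p\ \ g)\colon Y\oplus T\to Z$ is a deflation. Indeed, it is the composition
\begin{equation}\label{eq:Sum}
Y\oplus T\xrightarrow{\;p\oplus1\;}Z\oplus T\xrightarrow{\;(1\ \ g)\;}Z
\end{equation}
of a pullback of $p$ and a pullback of $T\to0$.

The deflations form a Grothendieck pretopology on $\cE$. We write $\Sh(\cE)$ for the abelian category of additive sheaves, that is, of functors $\cE^{\mathrm{op}}\to\Ab$ which send conflations to left exact sequences (see \cite[\S2]{KL} or \cite[Appendix~A]{Buh}). The Yoneda functor $\cE\to\Sh(\cE)$ is fully faithful and exact. A morphism $M\to N$ of sheaves is an epimorphism if and only if each $T\to N$ with $T\in\cE$ lifts to $M$ after composition with a suitable deflation $T'\defl T$.

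\subsection{Derived categories}
A complex $N$ is \emph{acyclic} if it is obtained by splicing conflations $Z^n\infl N^n\defl Z^{n+1}$. The category $\D^*(\cE)$ is the Verdier quotient of $\K^*(\cE)$ by the acyclic complexes in it. A \emph{quasi-isomorphism} is a chain map whose cone is homotopy equivalent to an acyclic complex. We write $\sigma^{\leq n}$ and $\sigma^{\geq n}$ for the brutal truncations.

\begin{theorem}[\cite{HR19}, see {\cite[\S2.3]{HKRW}}]\label{theorem:Basic}
Let $\cE$ be deflation-exact. The functor $\cE\to\D(\cE)$ is fully faithful and sends conflations to triangles. If $\cE$ is saturated, then each complex which is zero in $\D(\cE)$ is acyclic.
\end{theorem}

\begin{lemma}\label{lemma:Verdier}
Let $\cT'$ and $\cN$ be full triangulated subcategories of a triangulated category $\cT$, and let $\cN'\subseteq\cT'\cap\cN$ be a triangulated subcategory. If each morphism from an object of $\cT'$ to an object of $\cN$ factors through an object of $\cN'$, then $\cT'/\cN'\to\cT/\cN$ is fully faithful. The dual statement holds as well.
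\end{lemma}

\begin{proof}
Each object of $\cT'\cap\cN$ is a retract of an object of $\cN'$, so that $\cT'/\cN'=\cT'/(\cT'\cap\cN)$. Now apply Verdier's criterion \cite[Proposition~10.2.6]{KS}.
\end{proof}

\begin{lemma}\label{lemma:Roofs}
Let $\cE$ be deflation-exact and let $\alpha\colon X\to Y$ be a morphism in $\D(\cE)$.
\begin{enumerate}
\item The functors $\D^*(\cE)\to\D(\cE)$ are fully faithful.
\item If $X$ is concentrated in degrees $\leq0$, then $\alpha=fs^{-1}$ for a chain map $f$ and a quasi-isomorphism $s\colon X'\to X$ such that $X'$ is concentrated in degrees $\leq0$ and $s^0$ is a deflation. If $X$ and $Y$ are bounded, then $X'$ can be chosen bounded.
\item If $Y$ is concentrated in degrees $\geq0$, then $\alpha=s^{-1}f$ for a chain map $f$ and a quasi-isomorphism $s\colon Y\to Y'$ such that $Y'$ is concentrated in degrees $\geq-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
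An acyclic complex $N$ has an acyclic subcomplex $\tau^{\leq n}N=(\cdots\to N^{n-1}\to Z^n\to0)$ in degrees $\leq n$ and an acyclic quotient $\tau^{\geq n}N=(0\to Z^{n+1}\to N^{n+1}\to\cdots)$ in degrees $\geq n$. A chain map to $N$ from a complex in degrees $\leq n$ factors through $\tau^{\leq n}N$. A chain map from $N$ to a complex in degrees $\geq n$ factors through $\tau^{\geq n}N$. Hence, Lemma~\ref{lemma:Verdier} applies to $\K^{\pm}(\cE)\subseteq\K(\cE)$ and to $\K^b(\cE)\subseteq\K^-(\cE)$. This proves (1).

For (2), write $\alpha=f_1s_1^{-1}$, where $X_1\xrightarrow{s_1}X\xrightarrow{g}N\to\Sigma X_1$ is a triangle in $\K(\cE)$ and $N$ is acyclic. If $X$ and $Y$ are bounded, we can take $N$ bounded by (1). The map $g$ factors through some $g'\colon X\to\tau^{\leq0}N$. The complex $\Sigma^{-1}\cone(g')$ ends with the morphism $X^0\oplus N^{-1}\to Z^0$ in degrees $0$ and $1$, which is a deflation by \eqref{eq:Sum}. Replacing these two terms by the kernel $X^0\times_{Z^0}N^{-1}$ gives a quasi-isomorphic subcomplex $X'$. The projection $s\colon X'\to X$ is a quasi-isomorphism, and $s^0$ is a deflation by \textbf{R2}. As $gs=0$ in $\K(\cE)$, the map $s$ factors through $s_1$, and (2) follows.

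For (3), write $\alpha=s_1^{-1}f_1$ with a triangle $N\to Y\xrightarrow{s_1}Y_1\to\Sigma N$, and take $Y'=\cone(\tau^{\geq0}N\to Y)$. The inclusion $Y\to Y'$ factors through $s_1$.
\end{proof}

\subsection{Preresolving subcategories and the left heart}
A full additive subcategory $\cE$ of a deflation-exact category $\cF$ is \emph{preresolving} if each object of $\cF$ receives a deflation from an object of $\cE$, and $\cE$ contains the kernel of every deflation of $\cF$ between objects of $\cE$. It then inherits a deflation-exact structure. It is \emph{finitely} preresolving if each object of $\cF$ has a finite resolution by objects of $\cE$, and \emph{uniformly} preresolving if the lengths of these resolutions can be chosen bounded.

\begin{theorem}[{\cite[Theorem~1.1]{HR20}}]\label{theorem:Preresolving}
Let $\cE\subseteq\cF$ be preresolving. The functor $\D^*(\cE)\to\D^*(\cF)$ is an equivalence for $*=-$. It is an equivalence for $*=b$ if $\cE$ is finitely preresolving, and for $*=\varnothing$ if $\cE$ is uniformly preresolving.
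\end{theorem}

\begin{theorem}[{\cite[Theorem~3.12 and Proposition~3.14]{HKRW}}]\label{theorem:LeftHeart}
Let $\cB$ be a strongly deflation-exact category with kernels. There is an exact functor $\cB\to\LH(\cB)$ to an essentially small abelian category which lifts to an equivalence $\D(\cB)\to\D(\LH(\cB))$. Each exact and kernel-preserving functor from $\cB$ to an abelian category extends, up to isomorphism, to an exact functor on $\LH(\cB)$.
\end{theorem}

\section{Uniform deflations}\label{section:Uniform}

In this section, $\cE$ is a deflation-exact category with a fully faithful exact functor to an abelian category $\cG$. We regard $\cE$ as a full replete subcategory of $\cG$. We single out a class of epimorphisms in $\cG$ which contains the deflations of $\cE$, and which is small enough to leave the morphisms of $\D(\cE)$ unchanged.

\subsection{Representable and uniform deflations}
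The first of the following notions is modelled on the representable morphisms of algebraic geometry.

\begin{definition}
An epimorphism $q\colon P\to N$ in $\cG$ is a \emph{representable deflation} if, for each $T\to N$ with $T\in\cE$, the pullback $P\times_NT$ lies in $\cE$ and $P\times_NT\to T$ is a deflation of $\cE$. A morphism $p\colon M\to N$ in $\cG$ is a \emph{uniform deflation} if there is a morphism $r\colon P\to M$ in $\cG$ such that $pr$ is a representable deflation.
\end{definition}

\begin{lemma}\label{lemma:Representable}
\begin{enumerate}
\item The representable deflations with target in $\cE$ are precisely the deflations of $\cE$. The kernel of any representable deflation lies in $\cE$.
\item Representable deflations are closed under pullbacks and composition.
\item If $q\colon P\to N$ is a representable deflation and $x\colon X\to N$ is a morphism with $X\in\cE$, then $(q\ \ x)\colon P\oplus X\to N$ is a representable deflation.
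\end{enumerate}
\end{lemma}

\begin{proof}
Deflations of $\cE$ are representable by \textbf{R2}, since the inclusion preserves their pullbacks. For the rest of (1), take $T=N$ and $T=0$. Stability under pullbacks is clear. Stability under composition follows from \textbf{R1} and the formula $P'\times_NT=P'\times_P(P\times_NT)$. Finally, (3) follows from (2) and the factorization \eqref{eq:Sum}, as $X\to0$ is representable.
\end{proof}

\begin{lemma}\label{lemma:Structure}
Let $\cE\subseteq\cB\subseteq\cG$, where $\cB$ is a full replete additive subcategory containing the kernel of each uniform deflation between its objects. The uniform deflations make $\cB$ into a deflation-exact category satisfying \textup{\textbf{R3}}$^+$, and both inclusions are exact.
\end{lemma}

\begin{proof}
A uniform deflation is an epimorphism in $\cG$, hence the cokernel of its kernel. Axiom \textbf{R3}$^+$ holds by definition, and \textbf{R0} holds because $0\to M\to0$ is representable.

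By Lemma~\ref{lemma:Representable}(2), uniform deflations are stable under pullbacks in $\cG$. The pullback of a uniform deflation $M\to N$ along $T\to N$ is the kernel of a uniform deflation $M\oplus T\to N$, so it lies in $\cB$ if $M,N,T$ do. This gives \textbf{R2}.

For \textbf{R1}, let $M\to N\to L$ be uniform deflations. Choose $P\to M$ and $P'\to N$ such that the compositions $P\to N$ and $P'\to L$ are representable. The composition $P\times_NP'\to P'\to L$ is then representable, and it factors through $M\to L$. The inclusions are exact by Lemma~\ref{lemma:Representable}(1) and by construction.
\end{proof}

\subsection{A criterion for full faithfulness}
The following proposition is the key step. It involves no boundedness condition.

\begin{proposition}\label{proposition:Factorization}
Let $\cB$ be as in Lemma~\ref{lemma:Structure}. Each chain map $f\colon X\to N$ from a complex $X$ in $\cE$ to an acyclic complex $N$ in $\cB$ factors through an acyclic complex in $\cE$.
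\end{proposition}

\begin{proof}
The complex $N$ consists of short exact sequences $0\to Z^n\xrightarrow{i^n}N^n\xrightarrow{p^n}Z^{n+1}\to0$ in $\cG$, where $p^n$ is a uniform deflation and $d_N^n=i^{n+1}p^n$. For each $n\in\mathbb{Z}$, choose $r^n\colon P^n\to N^n$ such that $q^n=p^nr^n$ is representable. By Lemma~\ref{lemma:Representable}(3), we may replace $r^n$ by $(r^n\ \ f^n)\colon P^n\oplus X^n\to N^n$. So we may assume that
\[f^n=r^ne^n\quad\text{for some }e^n\colon X^n\to P^n.\]
Let $k^n\colon A^n\to P^n$ be the kernel of $q^n$. We have $A^n\in\cE$, and there is a morphism $a^n\colon A^n\to Z^n$ with $i^na^n=r^nk^n$.

Let $L^n=P^n\times_{Z^{n+1}}A^{n+1}$ be the pullback of $q^n$ and $a^{n+1}$, with projections $\pi^n\colon L^n\to P^n$ and $\rho^n\colon L^n\to A^{n+1}$. As $q^n$ is representable, we find a conflation
\[A^n\xrightarrow{\;\iota^n=(k^n,0)\;}L^n\xrightarrow{\;\rho^n\;}A^{n+1}\]
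in $\cE$. Splicing these gives an acyclic complex $L$ in $\cE$, with $d_L^n=\iota^{n+1}\rho^n$. The morphisms $g^n=r^n\pi^n$ form a chain map $g\colon L\to N$, since
\[g^{n+1}d_L^n=r^{n+1}k^{n+1}\rho^n=i^{n+1}a^{n+1}\rho^n=i^{n+1}q^n\pi^n=d_N^ng^n.\]

It remains to lift $f$ along $g$. We have $q^{n+1}e^{n+1}d_X^n=p^{n+1}f^{n+1}d_X^n=p^{n+1}d_N^nf^n=0$. Hence, there is a morphism $c^n\colon X^n\to A^{n+1}$ with $k^{n+1}c^n=e^{n+1}d_X^n$. As $k^{n+2}$ is a monomorphism, $c^{n+1}d_X^n=0$. Moreover,
\[i^{n+1}a^{n+1}c^n=r^{n+1}e^{n+1}d_X^n=f^{n+1}d_X^n=d_N^nf^n=i^{n+1}q^ne^n,\]
so that $a^{n+1}c^n=q^ne^n$. We thus obtain morphisms $h^n=(e^n,c^n)\colon X^n\to L^n$. They satisfy
\[h^{n+1}d_X^n=(k^{n+1}c^n,0)=\iota^{n+1}c^n=d_L^nh^n\qquad\text{and}\qquad g^nh^n=r^ne^n=f^n.\]
Therefore, $h\colon X\to L$ is a chain map with $gh=f$.
\end{proof}

\begin{theorem}\label{theorem:Criterion}
Let $\cB$ be as in Lemma~\ref{lemma:Structure}. The functor $\D^*(\cE)\to\D^*(\cB)$ is fully faithful for all $*$.
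\end{theorem}

\begin{proof}
For $*=\varnothing$, combine Proposition~\ref{proposition:Factorization} with Lemma~\ref{lemma:Verdier}. The other cases follow by Lemma~\ref{lemma:Roofs}(1).
\end{proof}

\begin{remark}
Keller's criterion asks that each morphism $T\to Z^{n+1}$ with $T\in\cE$ lift to $N^n$ after composition with a deflation of $\cE$. The kernel of this deflation depends on $T$, and it serves as the test object in the next lower degree. For a uniform deflation, one kernel $A^n$ works for all $T$, and so no induction is needed.
\end{remark}

\subsection{Saturation}
As a first application, we record that one can always pass to a saturated category. Closures under summands and under the obscure axiom were studied in \cite{HR19,HR24}; we give a proof of the version that we use.

\begin{proposition}\label{proposition:Saturation}
The idempotent completion $\tE$ of $\cE$ carries a saturated deflation-exact structure with the following properties.
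\begin{enumerate}
\item The inclusion $\cE\to\tE$ is exact, and each exact functor $F\colon\cE\to\cA$ to an abelian category extends to an exact functor $\widetilde F\colon\tE\to\cA$.
\item The functor $\D^*(\cE)\to\D^*(\tE)$ is fully faithful. It is an equivalence for $*\neq b$. It is also an equivalence for $*=b$ if $\cE$ lies in the heart of a t-structure on $\Db(\cE)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\cG=\Sh(\cE)$ and realize $\tE$ as the closure of $\cE$ under direct summands. Let $p\colon M\to N$ be a uniform deflation with $M,N\in\tE$ and with kernel $K$. We claim that $K\in\tE$, and that the additive extension $\widetilde F$ of $F$ sends $K\to M\to N$ to a short exact sequence.

After adding split short exact sequences, we may assume that $M,N\in\cE$. There is then a morphism $r\colon P\to M$ such that $pr$ is a deflation of $\cE$. In particular, $F(p)$ is an epimorphism. The object $W=P\times_NM$ lies in $\cE$, and $r$ splits the projection $W\to P$, whose kernel is $K$. Hence $K\in\tE$. As $F$ preserves this pullback, $\widetilde F(K)=\ker(FW\to FP)=\ker F(p)$. This proves the claim. Lemma~\ref{lemma:Structure} and Theorem~\ref{theorem:Criterion} now give the structure on $\tE$, statement (1), and full faithfulness.

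Given a complex in $\tE$, we can add contractible complexes $X\xrightarrow{1}X$ so that its terms successively come to lie in $\cE$. We work from right to left, from left to right, or outwards from degree zero, according to whether $*$ is $-$, $+$ or $\varnothing$. This gives essential surjectivity for $*\neq b$. Finally, if $\cE$ lies in a heart, then its idempotents split in $\Db(\cE)$. The essential image of $\Db(\cE)$ then contains $\tE$, and hence all of $\Db(\tE)$.
\end{proof}

\section{The abelian hull}\label{section:Hull}

Let $\cE$ be a deflation-exact category. In this section, we show that each exact functor from $\cE$ to an abelian category factors through one which is fully faithful on derived categories. Theorem~\ref{intro:A} will follow formally.

\subsection{Factoring exact functors}
We first use Artin gluing to reduce to fully faithful functors.

\begin{lemma}\label{lemma:Gluing}
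Each exact functor $F\colon\cE\to\cA$ to an abelian category is a composition $\cE\to\cG\to\cA$ of exact functors, where $\cG$ is abelian and $\cE\to\cG$ is fully faithful.
\end{lemma}

\begin{proof}
As $F$ is exact, $\Gamma(A)=\Hom_{\cA}(F(-),A)$ defines a left exact functor $\Gamma\colon\cA\to\Sh(\cE)$. Let $\cG$ be the category of triples $(S,A,\alpha)$ with $S\in\Sh(\cE)$, $A\in\cA$ and $\alpha\colon S\to\Gamma(A)$. Since $\Gamma$ is left exact, kernels and cokernels in $\cG$ exist and are computed componentwise. Thus, $\cG$ is abelian and the projection $\cG\to\cA$ is exact.

We send $X\in\cE$ to $(\Hom_{\cE}(-,X),FX,\alpha_X)$, where $\alpha_X$ is given by applying $F$. This functor is exact, as both of its components are. By the Yoneda lemma, a morphism between the images of $X$ and $Y$ is a pair $(f\colon X\to Y,\ g\colon FX\to FY)$ with $g=F(f)$. Hence, the functor is fully faithful.
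\end{proof}

\begin{theorem}\label{theorem:Factor}
Each exact functor $F\colon\cE\to\cA$ to an abelian category is isomorphic to a composition $\cE\xrightarrow{J}\cH\xrightarrow{\Pi}\cA$ of exact functors, where $\cH$ is an essentially small abelian category and $\D^*(J)$ is fully faithful for all $*$.
\end{theorem}

\begin{proof}
Choose $\cE\subseteq\cG\to\cA$ as in Lemma~\ref{lemma:Gluing}. Let $\cB$ be the smallest full replete additive subcategory of $\cG$ which contains $\cE$ and is closed under kernels. It is obtained from $\cE$ in countably many steps, so it is essentially small. By Lemma~\ref{lemma:Structure}, the uniform deflations make $\cB$ into a strongly deflation-exact category with kernels.

Put $\cH=\LH(\cB)$ and let $J$ be the composition $\cE\to\cB\to\cH$. By Theorems~\ref{theorem:Criterion} and~\ref{theorem:LeftHeart}, the functor $\D(J)$ is fully faithful. By Lemma~\ref{lemma:Roofs}(1), so is each $\D^*(J)$. The composition $\cB\to\cG\to\cA$ is exact and preserves kernels. It therefore extends to an exact functor $\Pi\colon\cH\to\cA$, and $\Pi J\cong F$.
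\end{proof}

\begin{remark}
If $F$ is fully faithful, one can take $\cG=\cA$ in this proof. Applied to the Yoneda embedding $\cE\to\Sh(\cE)$, this attaches an abelian category $\cH$ to every $\cE$. If $\cE$ is additive regular, then $\cB=\cE$ with its given conflations, and $\cH$ is the left heart of \cite{HKRW}.
\end{remark}

\subsection{The universal embedding}
Freyd \cite{Fre} and Adelman \cite{Ade} constructed the free abelian category on an additive category $\cE$. It is essentially small, and each additive functor from $\cE$ to an abelian category extends to it, uniquely up to isomorphism, as an exact functor. Each conflation of $\cE$ gives a three-term complex in the free abelian category. We define $\Eab$ as the quotient by the smallest Serre subcategory containing the cohomology objects of all these complexes (compare \cite{Ru20}).

The natural functor $U\colon\cE\to\Eab$ is exact. By the universal property of Serre quotients, each exact functor from $\cE$ to an abelian category is isomorphic to $GU$ for an exact functor $G$, which is unique up to isomorphism.

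\begin{proof}[Proof of Theorem~\ref{intro:A}]
By Theorem~\ref{theorem:Factor}, we have $U\cong\Pi J$, where $J\colon\cE\to\cH$ is fully faithful on derived categories. The universal property gives an exact functor $G\colon\Eab\to\cH$ with $GU\cong J$. As $\Pi GU\cong U$, it also gives $\Pi G\cong1$. In particular, $\D^*(G)$ is faithful. For $X,Y\in\D^*(\cE)$, consider the maps
\[\Hom_{\D^*(\cE)}(X,Y)\longrightarrow\Hom_{\D^*(\Eab)}(UX,UY)\longrightarrow\Hom_{\D^*(\cH)}(GUX,GUY).\]
Their composition is bijective and the second map is injective. Hence, the first map is bijective.
\end{proof}

By duality, Theorem~\ref{intro:A} also holds for inflation-exact categories. It has the following consequence for unbounded complexes.

\begin{corollary}
For each deflation-exact category $\cE$, there is an exact functor $V\colon\cE\to\Ab$ such that a chain map $f$ is invertible in $\D(\cE)$ if and only if $V(f)$ induces isomorphisms on cohomology. If $\cE$ is saturated, then a complex $X$ in $\cE$ is acyclic if and only if $V(X)$ is exact.
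\end{corollary}

\begin{proof}
By the Freyd--Mitchell theorem, there is a faithful exact functor $\Eab\to\Ab$. Let $V$ be its composition with $U$. The complex $V(X)$ is exact if and only if $U(X)$ is exact. By Theorem~\ref{intro:A}, this means that $X\cong0$ in $\D(\cE)$. Apply this to $X=\cone(f)$, and use Theorem~\ref{theorem:Basic} for the last statement.
\end{proof}

\section{Derived equivalences with abelian categories}\label{section:Equivalences}

In this section, we prove Theorems~\ref{intro:B} and~\ref{intro:C}. The main observation is that each heart containing $\cE$ is reached from $\cE$ by one resolving step followed by one coresolving step.

\subsection{Retracts of half-bounded complexes}

\begin{lemma}\label{lemma:Retracts}
Let $\cE$ be saturated, and let $Q$ be a retract of $P$ in $\D(\cE)$.
\begin{enumerate}
\item If $P$ is concentrated in degrees $\leq n$, then $Q$ is isomorphic to a complex in degrees $\leq n$, which can be chosen bounded if $Q$ is bounded below.
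\item If $P$ is concentrated in degrees $\geq n$, then $Q$ is isomorphic to a complex in degrees $\geq n-3$, which can be chosen bounded if $Q$ is bounded above.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n=0$. Let $\alpha\colon Q\to P$ and $\beta\colon P\to Q$ satisfy $\beta\alpha=1$. We will use that direct summands of conflations are conflations. Indeed, if $p\oplus p'$ is a deflation, then so is $p\circ\mathrm{pr}=\mathrm{pr}\circ(p\oplus p')$, and hence so is $p$ by \textbf{R3}$^+$.

(1) By Lemma~\ref{lemma:Roofs}(2), we may assume that $\beta$ is a chain map. Write $\alpha=gt^{-1}$ with a chain map $g\colon Q'\to P$. The chain map $u=\beta g\colon Q'\to Q$ is invertible in $\D(\cE)$, so $C=\cone(u)$ is acyclic by Theorem~\ref{theorem:Basic}. As $u^i=0$ for $i\geq1$, the differential of $C$ on $C^i=Q'^{\,i+1}\oplus Q^i$ is diagonal for $i\geq0$. Since $\cE$ is idempotent complete, the conflations of $C$ in these degrees decompose accordingly. We find that $Z^i=\ker d_Q^i$ exists and that $Z^i\to Q^i\to Z^{i+1}$ is a conflation, for all $i\geq0$. Thus, $Q$ is quasi-isomorphic to $\cdots\to Q^{-1}\to Z^0\to0$.

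(2) By Lemma~\ref{lemma:Roofs}(3), we may assume that $\alpha$ is a chain map, at the cost of allowing $P$ to be concentrated in degrees $\geq-1$. Write $\beta=t^{-1}g$. The chain map $u=g\alpha\colon Q\to Q'$ has an acyclic cone, and $u^i=0$ for $i\leq-2$. The differential of the cone on $Q^{i+1}\oplus Q'^{\,i}$ is diagonal for $i\leq-3$. As before, $Z^i\to Q^i\to Z^{i+1}$ is a conflation for all $i\leq-3$. Thus, $Q$ is quasi-isomorphic to $0\to Z^{-2}\to Q^{-2}\to\cdots$, which starts in degree $-3$.
\end{proof}

\begin{lemma}\label{lemma:PlusMinus}
Let $G\colon\cE\to\cF$ be an exact functor, with $\cF$ saturated. If $\Db(G)$ and $\D(G)$ are equivalences, then so are $\D^+(G)$ and $\D^-(G)$.
\end{lemma}

\begin{proof}
Full faithfulness follows from Lemma~\ref{lemma:Roofs}(1). Let $X\in\D^+(\cF)$ and choose $P\in\D(\cE)$ with $GP\cong X$. Consider the triangle $\sigma^{\geq1}P\to P\to\sigma^{\leq0}P\to\Sigma\sigma^{\geq1}P$. It shows that the bounded above complex $G(\sigma^{\leq0}P)$ is isomorphic to a bounded below one. By Lemma~\ref{lemma:Retracts}, it is isomorphic to a bounded complex, hence to $GQ$ for some $Q\in\Db(\cE)$. Therefore $\sigma^{\leq0}P\cong Q$, and the triangle shows that $P$ is isomorphic to an object of $\D^+(\cE)$. For $X\in\D^-(\cF)$, one argues in the same way with $\sigma^{\geq1}P$.
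\end{proof}

\subsection{Hearts containing $\cE$}\label{subsection:Hearts}
In this subsection, $\cE$ is saturated, and $\cA$ is the heart of a t-structure $(\cT^{\leq0},\cT^{\geq0})$ on $\Db(\cE)$ with $\cE\subseteq\cA$. The inclusion $F\colon\cE\to\cA$ is exact by Theorem~\ref{theorem:Basic}.

A bounded complex $P$ in degrees $[a,b]$ is an iterated extension of its shifted terms, so it lies in $\cT^{\geq a}\cap\cT^{\leq b}$. In particular, the t-structure is bounded. Writing $H^i_t$ for its cohomology functors, we have
\begin{equation}\label{eq:Cohomology}
H^i_t(P)\cong H^i(FP).
\end{equation}
Indeed, by the preceding remark, $H^i_t(P)$ depends only on the brutal truncation of $P$ to the degrees $i-1,i,i+1$. For this three-term complex, the formula follows from the long exact sequences of its brutal filtration. Consequently, $P$ is isomorphic to an object $M\in\cA$ if and only if $FP$ has cohomology $M$, concentrated in degree zero.

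Let $\cU\subseteq\Db(\cE)$ consist of the objects which are isomorphic to a bounded complex in degrees $\leq0$, and put $\cF=\cA\cap\cU$. By \eqref{eq:Cohomology}, an object of $\cA$ lies in $\cF$ if and only if it has a finite resolution in $\cA$ by objects of $\cE$.

\begin{lemma}\label{lemma:F}
\begin{enumerate}
\item The subcategory $\cU$ is closed under extensions in $\Db(\cE)$. The subcategory $\cF$ is closed under extensions, cokernels of monomorphisms and direct summands in $\cA$.
\item Let $0\to K\to Y\xrightarrow{p}Z\to0$ be exact in $\cA$, with $K\in\cF$ and $Y,Z\in\cE$. Then $K\in\cE$ and the sequence is a conflation of $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X,Y$ be bounded complexes in degrees $\leq0$. By Lemma~\ref{lemma:Roofs}(2), any morphism $X\to\Sigma Y$ is represented by a chain map $f\colon X'\to\Sigma Y$, where $X'$ is bounded and in degrees $\leq0$. The corresponding extension $\Sigma^{-1}\cone(f)$ has terms $X'^{\,i}\oplus Y^i$, so it lies in $\cU$. As $\Sigma\cU\subseteq\cU$, the subcategory $\cU$ is also closed under cones. It is closed under direct summands by Lemma~\ref{lemma:Retracts}(1). The claims about $\cF$ follow.

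(2) Represent $K$ by a complex in degrees $\leq0$. Write the connecting morphism $\delta\colon Z\to\Sigma K$ as $fs^{-1}$, with $s\colon Z'\to Z$ as in Lemma~\ref{lemma:Roofs}(2). As $f^0=0$, we have $\delta s^0=0$. The deflation $s^0\colon Z'^{\,0}\defl Z$ thus factors through $p$. By \textbf{R3}$^+$, the morphism $p$ is a deflation. Since $F$ is exact, the kernel of $p$ in $\cE$ is $K$.
\end{proof}

In particular, $\cF$ is an idempotent complete exact category.

\begin{proposition}\label{proposition:TwoSteps}
The subcategories $\cE\subseteq\cF$ and $\cF^{\mathrm{op}}\subseteq\cA^{\mathrm{op}}$ are finitely preresolving, and the first inclusion induces the given conflation structure on $\cE$. The first is uniformly preresolving if $F$ has finite left amplitude. The second is uniformly preresolving if $F$ has finite right amplitude.
\end{proposition}

\begin{proof}
Each object of $\cF$ has a finite resolution by objects of $\cE$, and the syzygies of this resolution again lie in $\cF$. Together with Lemma~\ref{lemma:F}(2), this shows that $\cE\subseteq\cF$ is finitely preresolving and has the induced structure.

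Let $M\in\cA$ be isomorphic to a complex $P$ in degrees $[-m,n]$, where $m,n\geq0$. We form kernels, images and cokernels of its differentials in $\cA$. The objects $B=\im d^{-1}$ and $C=\coker d^{-1}$ are resolved by brutal truncations of $P$, so they lie in $\cF$. We have an exact sequence
\[0\to M\to C\to P^1\to\cdots\to P^n\to0.\]
Together with Lemma~\ref{lemma:F}(1), this proves the statements about $\cF^{\mathrm{op}}\subseteq\cA^{\mathrm{op}}$.

Assume now that $M\in\cF$, and put $Z^i=\ker d^i$. The object $Z^0$ is an extension of $M$ by $B$, so $Z^0\in\cF$. For $i\geq0$, the sequence $0\to Z^i\to P^i\to Z^{i+1}\to0$ is exact. By ascending induction and Lemma~\ref{lemma:F}(1), we find that $Z^i\in\cF$ for all $i\geq0$. By descending induction, starting from $Z^{n+1}=0$, Lemma~\ref{lemma:F}(2) then shows that $Z^i\in\cE$ for all $i\geq0$. Hence,
\[0\to P^{-m}\to\cdots\to P^{-1}\to Z^0\to M\to0\]
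is a resolution of length at most $m$ by objects of $\cE$. This proves the remaining statement.
\end{proof}

\begin{remark}
Combining a resolving and a coresolving extension is also the method used in \cite{LLS} to construct maximally non-negative subcategories of $\Db(\cE)$. Proposition~\ref{proposition:TwoSteps} shows that two steps of this kind reach \emph{every} heart which contains $\cE$. For exact $\cE$, the resulting bounded equivalence is closely related to the theorem of Chen, Han and Zhou \cite{CHZ} that a dense realization functor is an equivalence.
\end{remark}

\subsection{Amplitude}

\begin{proof}[Proof of Theorem~\ref{intro:B}]
If there is a t-structure or a functor as in the statement, then $\cE$ lies in the heart of a t-structure on $\Db(\cE)$. By Proposition~\ref{proposition:Saturation}, the functor $\D^*(\cE)\to\D^*(\tE)$ is then an equivalence for all $*$. Hearts are closed under summands, exact functors extend to $\tE$, and the amplitude conditions for $F$ and $\widetilde F$ are the same. So we may assume that $\cE$ is saturated.

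Given a t-structure whose heart $\cA$ contains $\cE$, let $F\colon\cE\to\cA$ be the inclusion. By Proposition~\ref{proposition:TwoSteps} and Theorem~\ref{theorem:Preresolving}, both functors
\[\Db(\cE)\to\Db(\cF)\to\Db(\cA)\]
are equivalences. By \eqref{eq:Cohomology}, the given t-structure is the preimage of the standard one under $\Db(F)$. Conversely, let $F$ be any exact functor for which $\Db(F)$ is an equivalence. The preimage of the standard t-structure has $\cE$ in its heart, and it depends only on the equivalence class of $F$. The inclusion of $\cE$ into this heart is equivalent to $F$. This establishes the bijection. In the rest of the proof, we may use the notation of \S\ref{subsection:Hearts}.

\emph{Sufficiency.} By Theorem~\ref{theorem:Preresolving} and its dual, $\D^-(\cE)\to\D^-(\cF)$ and $\D^+(\cF)\to\D^+(\cA)$ are always equivalences. If $F$ has finite left amplitude, then $\D(\cE)\to\D(\cF)$ is an equivalence, and so is $\D^+(\cE)\to\D^+(\cF)$ by Lemma~\ref{lemma:PlusMinus}. If $F$ has finite right amplitude, then $\D(\cF)\to\D(\cA)$ is an equivalence, and so is $\D^-(\cF)\to\D^-(\cA)$ by the same lemma. Composing these gives the ``if'' parts of (1), (2) and (3).

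\emph{Necessity.} Assume that $\D^+(F)$ is an equivalence and that the left amplitude is not finite. For each $j\geq0$, choose a bounded complex $Q_j$ in $\cE$ such that $FQ_j$ is isomorphic to an object $M_j\in\cA$, but $Q_j$ is not isomorphic to a bounded complex in degrees $\geq-2j$. Consider the complex with zero differential which has $M_j$ in degree $j$, and zero in negative degrees. It is isomorphic to $FP$, where $P$ is concentrated in degrees $\geq-r$ for some $r\geq0$. As $\D^+(F)$ is fully faithful, $Q_j$ is a retract of $\Sigma^jP$. By Lemma~\ref{lemma:Retracts}(2), it is isomorphic to a bounded complex in degrees $\geq-r-j-3$. For $j\geq r+3$, this is a contradiction. This proves (1).

The proof of (2) is the same: one chooses $Q_j$ not isomorphic to a bounded complex in degrees $\leq2j$, places $M_j$ in degree $-j$, and uses Lemma~\ref{lemma:Retracts}(1). Finally, if $\D(F)$ is an equivalence, then so are $\D^{\pm}(F)$ by Lemma~\ref{lemma:PlusMinus}. Hence, (3) follows from (1) and (2).
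\end{proof}

\subsection{Generating embeddings}

\begin{proof}[Proof of Theorem~\ref{intro:C}]
The implication (2)$\Rightarrow$(1) is trivial.

Assume (1). By Theorem~\ref{intro:B}, we are in the situation of \S\ref{subsection:Hearts}, and $F$ has finite left and right amplitude. Choose $n\geq1$ with $\Sigma^n\cA\subseteq\cU$. For any $M\in\cA$, there is an exact sequence
\[0\to K\to G_{n-1}\to\cdots\to G_0\to M\to0\]
with $G_i\in\cE$. Thus, $M$ is an extension of $\Sigma^nK$ by the complex $G_{n-1}\to\cdots\to G_0$, and both lie in $\cU$. Hence $\cF=\cA$. It follows that $\cT^{\leq0}=\cU$, which proves that $F$ is unique up to equivalence.

By Proposition~\ref{proposition:TwoSteps}, the kernels in $\cA$ of the morphisms of $\cE$ have resolutions by objects of $\cE$ of uniformly bounded length. To obtain (3), it remains to check that a complex $X'\xrightarrow{f}X\xrightarrow{g}X''$ in $\cE$ which is exact in $\cA$ is left Ext-acyclic. Let $t\colon T\to X$ satisfy $gt=0$, and choose an epimorphism $T'\to X'\times_XT$ in $\cA$ with $T'\in\cE$. The composition $T'\to T$ is an epimorphism in $\cA$, and hence a deflation by Lemma~\ref{lemma:F}(2). It has the required property.

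Assume (3). We adapt the usual argument for coherent modules (compare \cite[Proposition~6]{Ru21}). Call $M\in\Sh(\cE)$ \emph{finitely generated} if it is a quotient of an object of $\cE$. Call it \emph{coherent} if, in addition, each morphism $T\to M$ with $T\in\cE$ has a finitely generated kernel. A left Ext-acyclic complex is exact in $\Sh(\cE)$, so the objects of $\cE$ are coherent.

Finitely generated subsheaves of coherent sheaves are coherent, and a morphism from a finitely generated sheaf to a coherent sheaf has a finitely generated kernel. Hence, coherent sheaves are closed under kernels and finite direct sums. For cokernels, let $N$ be coherent, let $M\subseteq N$ be a quotient of $G\in\cE$, and consider $t\colon T\to N/M$ with $T\in\cE$. Choose a deflation $T'\defl T$ over which $t$ lifts to $N$. The kernel of $T'\oplus G\to N$ is finitely generated and maps onto $\ker t$. So $N/M$ is coherent.

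The coherent sheaves therefore form an abelian category $\cA$, in which each object is the cokernel of a morphism of $\cE$. By (3), each object has a resolution of length at most $n+2$ by objects of $\cE$. An epimorphism of sheaves between objects of $\cE$ is a deflation, by \textbf{R3}$^+$. Thus, $\cE$ is uniformly preresolving in $\cA$ and has the induced structure. Theorem~\ref{theorem:Preresolving} and Lemma~\ref{lemma:PlusMinus} now give (2).
\end{proof}

\section{Examples}\label{section:Examples}

We conclude with examples which show that natural strengthenings of Theorems~\ref{intro:A} and~\ref{intro:B} are false. Let $k$ be a field and let $R=k[x]/(x^2)$. We write $\smod R$ and $\proj R$ for the finitely generated modules and the finitely generated projective modules.

\begin{example}[No generating embedding and no equivalence]
Let $\cE=\proj R$ with the split structure, so that $\D(\cE)=\K(\cE)$. Let $F\colon\cE\to\cA$ be a fully faithful functor to an abelian category. In $\cA$, the endomorphism $x$ of $R$ has a nonzero kernel and a nonzero cokernel, as $x\neq0$ and $x^2=0$. Put $H=\ker x/\im x$. The complex $\cdots\xrightarrow{x}R\xrightarrow{x}R\xrightarrow{x}\cdots$ is not contractible, so $H\neq0$ whenever $\D(F)$ is faithful.

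Each morphism $G\to R$ in $\cE$ which is annihilated by $x$ factors through $x$. If $\cE$ generates $\cA$, it follows that $H=0$. Hence, no generating embedding of $\cE$ is fully faithful on unbounded derived categories.

Moreover, neither $\Db(F)$ nor $\D(F)$ is an equivalence. Each complex in $\cE$ is homotopy equivalent to one of the form $R\otimes_kV^\bullet$ with differential $x\otimes\delta$, for some sequence $\delta$ of linear maps between finite-dimensional vector spaces. By \cite{CB}, such a complex is a direct sum of complexes $\cdots\xrightarrow{x}R\xrightarrow{x}\cdots$ supported on intervals of $\mathbb{Z}$. If the interval has at least two elements, and if it is finite or $H\neq0$, then the corresponding complex has nonzero cohomology in $\cA$ in at least two degrees. An equivalence $\Db(F)$ or $\D(F)$ would therefore force $\cE\simeq\cA$. But $x$ has no kernel in $\cE$.
\end{example}

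\begin{example}[No Grothendieck target]
This is a variation on the negative result of \cite{PS}. Let $\cE=\smod R$, and let $F\colon\cE\to\cA$ be an exact functor to an abelian category with exact countable coproducts. We claim that $\D(F)$ is not fully faithful.

Consider the complexes $X=\bigoplus_{n\geq1}\Sigma^{-n}k$ and $Y=\bigoplus_{m\geq1}\Sigma^mk$ with zero differentials, and recall that $\Ext^*_R(k,k)=k[t]$ with $t$ in degree one. In $\D(\cA)$, the complex $FX$ is the coproduct of the objects $\Sigma^{-n}Fk$. If $\D(F)$ were fully faithful, there would thus be a morphism $\psi\colon X\to Y$ in $\D(\cE)$ whose components $\Sigma^{-n}k\to\Sigma^mk$ are $\delta_{mn}t^{m+n}$.

Write $\psi=fs^{-1}$ with $s\colon X'\to X$. The chain map $f$ factors through $\sigma^{\leq0}X'$. As $X'$ is exact in negative degrees, this truncation is quasi-isomorphic to a finitely generated module $k^a\oplus R^b$. The summand $R^b$ does not contribute to the components of $\psi$. Hence, the infinite identity matrix $(\delta_{mn})$ has rank at most $a$, which is absurd.
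\end{example}

\begin{example}[Bounded and unbounded equivalences are independent]\label{example:Independent}
For each $n\geq1$, choose a finite-dimensional algebra $\Lambda_n$ of global dimension $n$.
\begin{enumerate}
\item The subcategory $\bigoplus_n\proj\Lambda_n\subseteq\bigoplus_n\smod\Lambda_n$ of finitely supported families is finitely preresolving, and its left amplitude is not finite. By Theorems~\ref{theorem:Preresolving} and~\ref{intro:B}, the inclusion lifts to an equivalence for $*\in\{-,b\}$, but not for $*\in\{+,\varnothing\}$.
\item The inclusion $\prod_n\proj\Lambda_n\subseteq\prod_n\smod\Lambda_n$ lifts to an equivalence for $*=\varnothing$, since the unbounded derived category of a product is the product of the unbounded derived categories. It does not do so for $*=b$, as the target contains objects of infinite projective dimension.
\item The inclusion $\proj R\subseteq\smod R$ lifts to an equivalence for $*\in\{+,-\}$, since $R$ is self-injective. Yet the module $k$ is not isomorphic to any bounded complex of projectives.
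\end{enumerate}
The last two examples show that the assumption on $\Db(F)$ cannot be omitted from any of the statements (1)--(3) of Theorem~\ref{intro:B}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ade} M.~Adelman, \emph{Abelian categories over additive ones}, J. Pure Appl. Algebra \textbf{3} (1973), 103--117.

\bibitem{Buh} T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem{CHZ} X.-W.~Chen, Z.~Han and Y.~Zhou, \emph{Derived equivalences via HRS-tilting}, Adv. Math. \textbf{354} (2019), 106749.

\bibitem{CB} W.~Crawley-Boevey, \emph{Decomposition of pointwise finite-dimensional persistence modules}, J. Algebra Appl. \textbf{14} (2015), 1550066.

\bibitem{Fre} P.~Freyd, \emph{Representations in abelian categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 95--120.

\bibitem{HKRW} R.~Henrard, S.~Kvamme, A.-C.~van Roosmalen and S.-A.~Wegner, \emph{The left heart and exact hull of an additive regular category}, Rev. Mat. Iberoam. \textbf{39} (2023), 439--494; arXiv:2105.11483.

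\bibitem{HR19} R.~Henrard and A.-C.~van Roosmalen, \emph{Derived categories of (one-sided) exact categories and their localizations}, arXiv:1903.12647.

\bibitem{HR20} R.~Henrard and A.-C.~van Roosmalen, \emph{Preresolving categories and derived equivalences}, arXiv:2010.13208.

\bibitem{HR24} R.~Henrard and A.-C.~van Roosmalen, \emph{On the obscure axiom for one-sided exact categories}, J. Pure Appl. Algebra \textbf{228} (2024), 107635.

\bibitem{KL} D.~Kaledin and W.~Lowen, \emph{Cohomology of exact categories and (non-)additive sheaves}, Adv. Math. \textbf{272} (2015), 652--698.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Categories and sheaves}, Grundlehren Math. Wiss. 332, Springer, 2006.

\bibitem{Kel} B.~Keller, \emph{Derived categories and their uses}, Handbook of algebra, Vol.~1, North-Holland, 1996, 671--701.

\bibitem{LLS} M.~Lawson, J.~C.~Letz and J.~Sauter, \emph{The resolving completion of an exact category}, arXiv:2603.13022.

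\bibitem{PS} L.~Positselski and O.~M.~Schn\"urer, \emph{Unbounded derived categories of small and big modules: Is the natural functor fully faithful?}, J. Pure Appl. Algebra \textbf{225} (2021), 106722; arXiv:2003.11261.

\bibitem{Ru20} W.~Rump, \emph{The abelian closure of an exact category}, J. Pure Appl. Algebra \textbf{224} (2020), 106395.

\bibitem{Ru21} W.~Rump, \emph{The acyclic closure of an exact category and its triangulation}, J. Algebra \textbf{565} (2021), 402--440.

\bibitem{Sch} J.-P.~Schneiders, \emph{Quasi-abelian categories and sheaves}, M\'em. Soc. Math. Fr. (N.S.) \textbf{76} (1999).

\end{thebibliography}

\end{document}
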